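\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Ulrich bundles on K3 surfaces and Clifford algebras]{Chern Classes of Ulrich Bundles on K3 Surfaces and Representations of Clifford Algebras}
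\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ranks and Chern classes of all Ulrich bundles, and of all stable Ulrich bundles, on every complex K3 surface with a basepoint-free polarization, and in particular on every smooth quartic surface. A Mukai vector with the Ulrich Hilbert polynomial belongs to a stable Ulrich bundle if and only if it satisfies a numerical 2-connectedness condition. The corresponding moduli space is then irreducible.

It follows that the generalized Clifford algebra of every nondegenerate ternary quartic form has irreducible representations of dimension $4r$ for all $r\geq 2$. For a very general form we list all the families of irreducible representations in terms of the lattice $E_7$.
\end{abstract}
\maketitle

\section{Introduction}

Three subjects meet in this article: generalized Clifford algebras, Ulrich bundles on K3 surfaces, and Bridgeland stability conditions. We work over $\CC$.

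The \emph{generalized Clifford algebra} $C_f$ of a nondegenerate quartic form $f(x_1,x_2,x_3)$ has generators $e_1,e_2,e_3$ and relations $(\sum\alpha_ie_i)^4=f(\alpha_1,\alpha_2,\alpha_3)$ for all $\alpha_i\in\CC$. By work of van den Bergh \cite{vdB}, its representations correspond to Ulrich bundles on the smooth quartic surface $X_f=\{w^4=f\}\subseteq\PP^3$. Here a vector bundle $E$ on a polarized surface $(X,H)$ is \emph{Ulrich} if $E(-H)$ and $E(-2H)$ have no cohomology. The irreducible representations correspond to the stable bundles.

Coskun, Kulkarni and Mustopa \cite{CKM} constructed a 14-dimensional family of simple rank-2 Ulrich bundles with $c_1=3H$ on every smooth quartic, and deduced that $C_f$ has irreducible representations of dimension 8 for general $f$. Their existence theorem was extended to even ranks on quartics of Picard number one by E.~Coskun \cite{Cos}, and to sufficiently general K3 surfaces by Aprodu--Farkas--Ortega \cite{AFO}. The strongest result that we know of is due to Faenzi \cite{Fae}: every K3 surface with a very ample class $H$ carries stable Ulrich bundles of rank $2k$ with $c_1=3kH$, for all $k\geq1$. This settles the matter when $\Pic(X)=\ZZ H$; see also \cite{CNY1}. In higher Picard number there are other first Chern classes (examples of rank 2 are studied in \cite{CG}), and the rank can be odd. The surfaces $X_f$ have Picard number at least 8.

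We determine all the possibilities on every K3 surface. The corresponding problem was solved for cubic surfaces by Casanellas--Hartshorne \cite{CH}, and treated for abelian surfaces by I.~Coskun--Nuer--Yoshioka \cite{CNY2}.

Let $X$ be a K3 surface and let $H$ be an ample basepoint-free class with $H^2=2g-2$. The Mukai lattice $N(X)=\ZZ\oplus\Pic(X)\oplus\ZZ$ carries the even pairing
\[
\pr{(r,D,s)}{(r',D',s')}=D\cdot D'-rs'-r's .
\]
The Mukai vector $v(E)=(\rk E,c_1(E),\chi(E)-\rk E)$ satisfies $\pr{v(E)}{v(F)}=-\chi(E,F)$. For $u\in N(X)$ we put
\[
x(u)=\chi(u(-H)),\qquad y(u)=\chi(u(-2H)),\qquad h(u)=(g+3)\rk(u)-x(u)-y(u).
\]
The Mukai vector of an Ulrich bundle lies in the sublattice
\[
\Lambda=\{x=y=0\}=\{(r,D,(2g-3)r): D\cdot H=3(g-1)r\}.
\]

\begin{defn}\label{maindef}
A class $u\in N(X)$ is \emph{positive} if
\[
u^2\geq-2,\qquad h(u)>0,\qquad x(u)^2+y(u)^2\leq(g+1)\,x(u)y(u).
\]
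A class $v\in\Lambda$ is \emph{2-connected} if it is positive and $\pr{u}{u'}\geq2$ whenever $v=u+u'$ with $u,u'\in N(X)$ positive.
\end{defn}

\begin{thm}\label{main}
A class $v\in\Lambda$ is the Mukai vector of a stable Ulrich bundle on $(X,H)$ if and only if it is 2-connected. In that case the stable Ulrich bundles with Mukai vector $v$ form a smooth irreducible variety of dimension $v^2+2$, and every Ulrich bundle with Mukai vector $v$ is a specialization of stable ones.
\end{thm}

The class $v$ need not be primitive, and $H$ need not be generic with respect to $v$. For a given $v$ the criterion is a finite computation (Remark \ref{finite}).

The strictly semistable bundles can be accounted for as well. An \emph{Ulrich class} is the Mukai vector of an Ulrich bundle, or zero. A \emph{rigid class} is a 2-connected class of square $-2$. We call $v\in\Lambda$ \emph{nef} if $\pr{u}{v}\geq0$ for all positive $u$. We call it \emph{exceptional} if $v^2>0$ and $\pr{w}{v}=1$ for some positive class $w\notin\Lambda$ with $w^2=0$; this forces $v^2\leq(g+3)/2$.

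\begin{thm}\label{all}
Let $v\in\Lambda$ have positive rank.
\begin{itemize}
\item[(i)] If $\pr{s}{v}<0$ for a rigid class $s$, then $v$ is an Ulrich class if and only if $v-s$ is one.
\item[(ii)] If there is no such $s$, then $v$ is an Ulrich class if and only if it is nef and not exceptional.
\end{itemize}
\end{thm}

Since step (i) lowers the rank, this describes all Ulrich classes. In a large range the conditions hold automatically.

\begin{cor}\label{range}
Let $r\geq2$, and let $D$ be a divisor class with $D\cdot H=3(g-1)r$.
\begin{itemize}
\item[(i)] If $(D-\frac{3r}{2}H)^2\geq-r^2/9$, there is a stable Ulrich bundle of rank $r$ with $c_1=D$. In particular, $X$ has an Ulrich bundle of odd rank if and only if it has a divisor class of degree $g-1$.
\item[(ii)] If $X$ is a smooth quartic surface, the same conclusion holds whenever $D^2\geq8r^2$. The constant $8$ cannot be lowered.
\end{itemize}
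\end{cor}

The bundles of \cite{CKM,Cos,AFO,Fae} on smooth complex surfaces are those with $D=\frac{3r}{2}H$. (Faenzi's construction in rank 2 also covers singular surfaces and positive characteristic, which we do not consider.) For Clifford algebras we obtain the following.

\begin{thm}\label{cliff}
Let $f$ be any nondegenerate ternary quartic form. Then $C_f$ has irreducible representations of dimension $4r$ for every $r\geq2$. The largest family of these has dimension $3r^2+2$ if $r$ is even, and $3r^2-1$ if $r$ is odd.
\end{thm}

The dimension of a representation is always divisible by 4, and dimension 4 does not occur for very general $f$, so the range is optimal. For very general $f$ we list all the families in Theorem \ref{E7}. For example, the irreducible representations of dimension 8 form exactly 2899 families, one of which is that of \cite{CKM}.

We end the introduction by outlining the proof of Theorem \ref{main}. We write down a path $\sigma_t$, $0\leq t\leq1$, of Bridgeland stability conditions such that the classes in $\Lambda$ are aligned with $\cO_X(H)$ at $t=0$ and with $\cO_X(2H)$ at $t=1$. An object with class in $\Lambda$ which is stable at both ends is orthogonal to these two line bundles, and hence Ulrich. The key point is the converse: a stable Ulrich bundle stays stable along the whole path (Proposition \ref{along}). The problem is thus to decide when an object can be stable for every $\sigma_t$. We do this by comparing the rank of Mukai's symplectic form on a family with its rank on the Jordan--H\"older factors (Proposition \ref{family}).

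Several ingredients are borrowed. The use of a wall on which a line bundle is aligned with a given class comes from Bayer's approach to Brill--Noether theory \cite{Bay}, and \cite{CNY1,CNY2} compute the cohomology of general sheaves by wall-crossing. Conditions (I) and (II) of Lemma \ref{obstr} are those by which Bayer--Macr\`i detect totally semistable walls \cite[Theorem 5.7]{BM2}. Lemma \ref{ineq} is modeled on Crawley-Boevey's criterion for simple modules over preprojective algebras \cite{CB}, and on the 2-connectedness of divisors on K3 surfaces \cite{SD}.

\section{Preliminaries}

\subsection{Representations of Clifford Algebras}

A ternary quartic form is \emph{nondegenerate} if it defines a smooth plane curve. We need only the following statement, for which see \cite{vdB} and \cite[Section 2]{CKM}.

\begin{prop}\label{vdb}
Let $f$ be a nondegenerate ternary quartic form. Every finite-dimensional representation of $C_f$ has dimension divisible by $4$. Equivalence classes of representations of dimension $4r$ correspond bijectively to isomorphism classes of Ulrich bundles of rank $r$ on $X_f$, and the irreducible representations correspond to the stable bundles. \hfill\qedsymbol
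\end{prop}

The correspondence holds in families \cite{KL}, and we use it to identify the two moduli spaces.

\subsection{Ulrich Bundles}

From now on $A=\cO_X(H)$ and $B=\cO_X(2H)$. Slopes are taken with respect to $H$, so an Ulrich bundle has slope $\frac32H^2$. The next lemma is known (see \cite[Theorem 2.9]{CH} and \cite{Yos}); we recall the argument because $H$ need not be very ample.

\begin{lem}\label{ulrich}
\begin{itemize}
\item[(i)] If $G\in D^b(X)$ satisfies $\RHom(A,G)=\RHom(B,G)=0$, then its nonzero cohomology sheaves are Ulrich bundles.
\item[(ii)] An Ulrich bundle is globally generated and semistable, and has no higher cohomology. A proper saturated subsheaf of the same slope is Ulrich, with Ulrich quotient. In particular, stable Ulrich bundles are slope-stable, and the stable factors of an Ulrich bundle are Ulrich.
\end{itemize}
\end{lem}

\begin{proof}
A general net in $|H|$ gives a finite morphism $\pi:X\to\PP^2$. In (i), $\pi_*G$ is right orthogonal to $\cO(1)$ and $\cO(2)$, so by Beilinson's theorem it is a sum of shifts of $\cO_{\PP^2}$. As $\pi_*$ is exact, each cohomology sheaf of $G$ has trivial direct image. It is therefore locally free and Ulrich. For (ii), note that $\pi_*$ preserves Hilbert polynomials, that a trivial bundle is semistable, and that its saturated subsheaves of degree zero are trivial direct summands.
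\end{proof}

\subsection{Stability Conditions and Moduli}

Let $\beta\in\RR H$ and $\omega\in\RR_{>0}H$ with $\omega^2>2$. Put $Z_{\beta,\omega}(u)=\pr{e^{\beta+i\omega}}{u}$. Let $\cA_\beta\subset D^b(X)$ consist of the complexes $G$ with cohomology in degrees $-1$ and $0$ such that $\mathcal H^{-1}(G)$ is torsion-free with all Harder--Narasimhan slopes at most $\beta\cdot H$, and all those of $\mathcal H^0(G)$ modulo torsion exceed $\beta\cdot H$.

By \cite{Bri}, $\sigma_{\beta,\omega}=(Z_{\beta,\omega},\cA_\beta)$ is a stability condition, which varies continuously in the distinguished component $\Stab^\dagger(X)$. For a fixed object, stability is an open condition on $\Stab^\dagger(X)$, semistability is a closed condition, and the phase is continuous. The semistable objects of a given phase form an abelian category of finite length, whose simple objects are the stable ones. By Serre duality a stable object $G$ has $\dim\Ext^1(G,G)=v(G)^2+2$. If $G,G'$ are nonisomorphic stable objects of the same phase, then $\RHom(G,G')$ is concentrated in degree 1. A slope-stable vector bundle of slope $\beta\cdot H$ is $\sigma_{\beta,\omega}$-stable of phase $0$ \cite[Theorem 0.2]{Huy}.

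We write $H^\perp$ for the orthogonal complement of $H$ in $\Pic(X)_\RR$, regarded as a subspace of $N(X)_\RR$. It is negative definite, and it contains no integral class of square $-2$ because $H$ is ample. A direct computation gives
\begin{equation}\label{kernel}
\ker Z_{\beta,\omega}=\RR k\oplus H^\perp,\qquad k=\bigl(1,\beta,\tfrac12(\beta^2+\omega^2)\bigr),\qquad k^2=-\omega^2 .
\end{equation}

A \emph{family} over a variety $T$ is a perfect complex $\cE$ on $T\times X$ whose members $\cE_z$ have no negative self-extensions. Families form an algebraic stack $\mathfrak M$, locally of finite type \cite{Lie}. The following statements are due to Mukai, Yoshioka, Toda, Inaba and Bayer--Macr\`i; see \cite{Muk,Tod,Ina}, \cite[Theorem 1.3 and Sections 2, 6, 7]{BM1} and \cite[Section 2]{BM2}.

\begin{thm}\label{moduli}
Let $u\in N(X)$ be nonzero with $u^2\geq-2$.
\begin{itemize}
\item[(i)] For each $\sigma\in\Stab^\dagger(X)$, the $\sigma$-stable objects of class $u$ and given phase form a smooth open substack of $\mathfrak M$ of finite type.
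\item[(ii)] There is a locally finite set of walls in $\Stab^\dagger(X)$ such that the stable and the semistable objects of class $u$ do not change within a chamber.
\item[(iii)] For $\sigma$ in a chamber, the moduli space $M_\sigma(u)$ of semistable objects is a nonempty irreducible projective variety. It contains stable objects if $u$ is primitive or $u^2>0$.
\item[(iv)] If moreover $u$ is primitive and $u^2=0$, then $Y=M_\sigma(u)$ is a K3 surface, and a twisted universal family induces an equivalence between $D^b(X)$ and a twisted derived category $D^b(Y,\alpha)$. \hfill\qedsymbol
\end{itemize}
\end{thm}

The last result of this subsection is standard (compare \cite{AB}).

\begin{lem}\label{line}
Each line bundle $\cO_X(nH)$ is $\sigma_{\beta,\omega}$-stable for all $\beta,\omega$ as above.
\end{lem}

\begin{proof}
It is stable when $\beta=nH$, so by connectedness it suffices to show that it is never strictly semistable. Let $\ell$ be its class. Let $u^\circ$ denote the projection of $u$ to the orthogonal complement of $H^\perp$, and consider the quadratic form $Q(u)=(u^\circ)^2+2\rk(u)^2$. It is nonnegative on classes of stable objects, since $(u^\circ)^2\geq u^2\geq-2$, and $(u^\circ)^2\geq0$ in rank zero. Also $Q(\ell)=0$ and $Q(k)=2-\omega^2<0$.

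Suppose $\cO_X(nH)$ is semistable, with stable factors of classes $u_j$. By \eqref{kernel} we have $u_j^\circ=c_j\ell+d_jk$ with $c_j>0$, $\sum c_j=1$ and $\sum d_j=0$. The inequalities $2c_jd_jQ(\ell,k)+d_j^2Q(k)\geq0$ show that the nonzero $d_j$ all have the same sign. Hence all $d_j$ vanish. The $c_j=\rk(u_j)$ are then integers, so there is only one factor.
\end{proof}

\subsection{The Symplectic Form}\label{symp}

Let $\cE$ be a family over a smooth affine variety $T$, with Kodaira--Spencer maps $\kappa_z:T_zT\to\Ext^1(\cE_z,\cE_z)$. The trace of the Yoneda product is a nondegenerate alternating form on $\Ext^1(\cE_z,\cE_z)$ with values in $H^2(\cO_X)\cong\CC$. Its pullbacks under the $\kappa_z$ define Mukai's 2-form $\tau(\cE)$ on $T$. Up to a universal nonzero constant, $\tau(\cE)$ is the K\"unneth component in $H^0(\Omega_T^2)\otimes H^2(\cO_X)$ of the class $\mathrm{ch}_2(\cE)\in H^2(\Omega^2_{T\times X})$; see \cite[Sections 10.1 and 10.3]{HL}. Consequently $\tau$ commutes with base change and is additive in exact triangles.

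\section{Ulrich Bundles on K3 Surfaces}

\subsection{Some results on the Mukai lattice}

Put
\[
a=v(A)=(1,H,g),\qquad b=v(B)=(1,2H,4g-3),\qquad e=(2,3H,4g-6)\in\Lambda .
\]
Then $x=-\pr{a}{\cdot\,}$, $y=-\pr{b}{\cdot\,}$ and $h=\pr{e}{\cdot\,}$. Moreover $a^2=b^2=-2$, $\pr{a}{b}=-(g+1)$ and $e^2=2g+6$. With $P=\RR a\oplus\RR b$ we have orthogonal decompositions $N(X)_\RR=\Lambda_\RR\oplus P$ and $\Lambda_\RR=\RR e\oplus H^\perp$. We write $u=\bar u+u_P$ accordingly. Then
\begin{equation}\label{decomp}
\bar u=\frac{h(u)}{2g+6}\,e+\mu(u),\qquad u_P^2=-\frac{2q(u)}{(g-1)(g+3)},
\end{equation}
where $\mu(u)$ is the projection of $c_1(u)$ to $H^\perp$ and $q=(g+1)xy-x^2-y^2$. We call $u$ \emph{admissible} if $q(u)\geq0$, or equivalently $\bar u^2\geq u^2$.

For $t\in[0,1]$ let
\[
p_t=(1-t)a+tb,\qquad \Gamma_t=\{u\in N(X):u_P\in\RR p_t\}.
\]
We have $p_t^2=-2-2(g-1)t(1-t)\leq-2$, so the classes in $\Gamma_t$ are admissible. They satisfy $u_P=\frac{x(u)+y(u)}{g+3}\,p_t$. If $t$ is irrational then $\Gamma_t=\Lambda$. Finally, set
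\[
\eta=\frac1{g+4},\qquad m=h+\eta(x+y),\qquad k_t=p_t-\frac\eta2\,e .
\]
Since $\eta(g+7)<8$, we have
\begin{equation}\label{kt}
k_t^2\leq-2+\tfrac12\eta^2(g+3)<-2(1-\eta)^2 .
\end{equation}

\begin{lem}\label{hodge}
Let $u,u'\in\Lambda_\RR\oplus\RR p_t$ have nonnegative squares, with $m(u),m(u')>0$. Then $\pr{u}{u'}\geq\sqrt{u^2\,u'^2}$, with equality only if $u$ and $u'$ are proportional.
\end{lem}

\begin{proof}
The kernel of $m$ on this space is $\RR k_t\oplus H^\perp$, which is negative definite. After rescaling so that $m(u)=m(u')$, we get $2\pr{u}{u'}\geq u^2+u'^2$, with equality only if $u=u'$.
\end{proof}

Since $m=h$ on $\Lambda_\RR$, the lemma applies in particular to the projections $\bar u$ of positive classes of nonnegative square. It has the following consequence.
\begin{itemize}
\item[($*$)] Let $u$ be admissible with $u^2\geq0$. If $\pr{u}{v}>0$ for some positive $v\in\Lambda$ with $v^2\geq0$, then $u$ is positive.
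\end{itemize}

\begin{lem}\label{reduce}
\begin{itemize}
\item[(i)] Every admissible class $u$ is carried into some $\Gamma_t$ by an isometry of $N(X)$ which fixes $\Lambda$ pointwise. If $u\notin\Lambda$, then $u_P^2\leq-2/(g+3)$.
\item[(ii)] If $u\in\Gamma_t$, $u^2\geq-2$ and $\bar u\neq0$, then $h(u)$ and $m(u)$ are nonzero and have the same sign.
\end{itemize}
\end{lem}

Note that the isometries in (i) preserve $\bar u$, $h$ and $q$, and hence positivity.

\begin{proof}
(i) We may assume $u\notin\Lambda$, so that $xy>0$. The reflections in $a$ and $b$ fix $\Lambda$, and send $(x,y)$ to $(-x,\,y-(g+1)x)$ and $(x-(g+1)y,\,-y)$ respectively. Choose a class in the orbit of $u$ with $|x|+|y|$ minimal. It satisfies
\begin{equation}\label{sector}
\frac2{g+1}\leq\frac yx\leq\frac{g+1}2 .
\end{equation}
This interval is the range of $y(p_t)/x(p_t)$, so the class lies in some $\Gamma_t$. Up to sign and symmetry we have $1\leq x\leq y\leq(g+1)x/2$. In this range $q$ increases with $y$, so $q\geq(g-1)x^2\geq g-1$.

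(ii) Put $\lambda=(x+y)/(g+3)$. Then
\begin{equation}\label{bound}
-2\leq u^2\leq\frac{h(u)^2}{2g+6}+\mu(u)^2-2\lambda^2 .
\end{equation}
If $h(u)=0$, then $\mu(u)\neq0$ and $\lambda=\rk(u)$ is an integer, so $\lambda=0$. This makes $u$ an integral class of square $-2$ in $H^\perp$, which is impossible. Thus $|h(u)|\geq1$, and \eqref{bound} gives
\[
(x+y)^2\leq(g+3)^2+\tfrac14(g+3)h(u)^2<(g+4)^2h(u)^2 .
\]
Hence $\eta|x+y|<|h(u)|$.
\end{proof}

If $w\notin\Lambda$ is positive with $w^2=0$, then $\bar w^2\geq2/(g+3)$ by (i). For positive $v\in\Lambda$ with $v^2\geq0$ we therefore have
\begin{equation}\label{exc}
\pr{w}{v}^2\geq\frac{2v^2}{g+3}.
\end{equation}
This is the bound on exceptional classes stated in the introduction.

We call $u$ \emph{$t$-positive} if $u\in\Gamma_t$, $u^2\geq-2$ and $m(u)>0$. A positive class $v\in\Lambda$ is \emph{2-connected at $t$} if $\pr{u}{u'}\geq2$ whenever $v=u+u'$ with $u,u'$ both $t$-positive.

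\begin{lem}\label{obstr}
Let $v\in\Lambda$ be positive, and consider the following conditions on a class $u$:
\[
{\rm(I)}\quad u^2=-2,\ \ \pr{u}{v}<0;\qquad\qquad{\rm(II)}\quad u^2=0,\ \ \pr{u}{v}\leq1,\ \ v^2\geq0 .
\]
\begin{itemize}
\item[(i)] $v$ is 2-connected if and only if it is 2-connected at every $t\in[0,1]$.
\item[(ii)] $v$ is 2-connected at $t$ if and only if no $t$-positive class $u$ with $m(u)<m(v)$ satisfies {\rm(I)} or {\rm(II)}.
\item[(iii)] $v$ is 2-connected if and only if no positive class $u\in\bigcup_t\Gamma_t$ with $h(u)<h(v)$ satisfies {\rm(I)} or {\rm(II)}.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{reduce}, a decomposition of $v$ into two positive classes can be moved into some $\Gamma_t$, where both summands are $t$-positive. Conversely, let $v=u+u'$ with $u,u'$ both $t$-positive and $\pr{u}{u'}\leq1$. If $\bar u=0$, then $u$ is a nonzero multiple of $p_t$, and $\pr{u}{u'}=-u^2=2$. So $\bar u\neq0$, and likewise $\bar u'\neq0$. Both summands are then positive by Lemma \ref{reduce}(ii). This proves (i).

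In such a decomposition one of the summands satisfies (I) or (II). Indeed, a summand of square $-2$ satisfies (I). If both squares are nonnegative, Lemma \ref{hodge} gives $v^2\geq0$ and $u^2u'^2\leq1$. One summand is then isotropic, and it satisfies (II). Conversely, if $u$ satisfies (I) or (II), then $(v-u)^2\geq-2$ and $\pr{u}{v-u}\leq1$. This proves (ii) and (iii).
\end{proof}

\begin{rem}\label{finite}
For $u\in\bigcup_t\Gamma_t$ with $u^2\geq-2$ and $0<h(u)<h(v)$, the inequality \eqref{bound} bounds $x(u)$, $y(u)$ and $\mu(u)$. So only finitely many classes have to be examined in (iii).
\end{rem}

\begin{lem}\label{ineq}
Let $v$ be 2-connected at $t$, and let $v=v_1+\dots+v_n$ with $n\geq2$ and all $v_j$ $t$-positive. Then $\sum_j(v_j^2+2)\leq v^2$.
\end{lem}

\begin{proof}
Suppose first that $v^2=-2$; we show that no such decomposition exists. Some $u=v_j$ has $\pr{u}{v}=-c<0$, and $u^2\geq0$ because (I) is excluded. The class $u'=cv-u$ has $u'^2=u^2$ and $m(u')>0$. But $\pr{u}{u'}=-c^2-u^2<0$, contrary to Lemma \ref{hodge}.

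Now let $v^2\geq0$. It suffices to show that $\pr{u}{v}\geq u^2+2$ for each $u=v_j$. If $u^2\leq0$, this holds because (I) and (II) are excluded. So let $u^2>0$. All the numbers $\pr{v_i}{v}$ are nonnegative, so Lemma \ref{hodge} gives
\[
\sqrt{u^2v^2}\leq\pr{u}{v}\leq v^2\qquad\text{and}\qquad\pr{u}{v}>0 .
\]
Thus $u^2\leq v^2$, and equality would force $u=v$. Hence $v^2\geq u^2+2$ and $\pr{u}{v}>u^2$. If $\pr{u}{v}=u^2+1$, then $v^2\leq u^2+2+1/u^2$, so $v^2=u^2+2$. In that case $(v-u)^2=0$ and $\pr{v-u}{v}=1$, so $v-u$ satisfies (II). This is excluded.
\end{proof}

\subsection{A path of stability conditions}

Define $\beta_t\in\RR H$ and $\omega_t\in\RR_{>0}H$ by
\[
k_t=(1-\eta)\bigl(1,\beta_t,\tfrac12(\beta_t^2+\omega_t^2)\bigr).
\]
Then $\beta_t=\bigl(\frac32+\frac{t-1/2}{1-\eta}\bigr)H$, and $\omega_t^2>2$ by \eqref{kt}. Let $\sigma_t=\sigma_{\beta_t,\omega_t}$, with central charge $Z_t$. By \eqref{kernel}, $Z_t(u)\in\RR Z_t(e)$ if and only if $u\in\Gamma_t$, and in that case
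\begin{equation}\label{mass}
Z_t(u)=\frac{m(u)}{2g+6}\,Z_t(e).
\end{equation}
The imaginary part of $Z_t(e)$ has the sign of $\frac12-t$, and $Z_{1/2}(e)=\omega_{1/2}^2+\frac12(g+3)>0$. So $Z_t(e)$ has a continuous phase $\psi(t)\in(-1,1)$, with $\psi(\frac12)=0$. We write $\cP_t$ for the abelian category of $\sigma_t$-semistable objects of phase $\psi(t)$.

The class of a stable object of $\cP_t$ is $t$-positive. Conversely, \emph{every $t$-positive class is the class of an object of $\cP_t$}. To see this, apply Theorem \ref{moduli}(iii) in a chamber whose closure contains $\sigma_t$, and shift by an even integer.

\begin{lem}\label{degrees}
The line bundle $A$ is a stable object of $\cP_0$, and $B$ is a stable object of $\cP_1$. For nonzero $G\in\cP_t$ the following hold.
\begin{itemize}
\item[(i)] If $t>0$, then $\Ext^i(A,G)=0$ for $i\neq0,1$.
\item[(ii)] If $t<1$, then $\Ext^i(B,G)=0$ for $i\neq1,2$.
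\item[(iii)] If $\RHom(A,G)=\RHom(B,G)=0$, then $G$ is an Ulrich bundle placed in degree $0$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{line}, $A$ and $B$ are $\sigma_t$-stable for all $t$. Let $\phi_A(t)$ and $\phi_B(t)$ be their phases. At $t=\frac12$ we have
\[
\psi-1<\phi_A<\psi,\qquad\psi<\phi_B<\psi+1 .
\]
Now $a\in\Gamma_t$ only for $t=0$, and $b\in\Gamma_t$ only for $t=1$. So the first pair of inequalities persists for $t>0$, and the second for $t<1$. Since $m(a)$ and $m(b)$ are positive, \eqref{mass} gives $\phi_A(0)=\psi(0)$ and $\phi_B(1)=\psi(1)$. Statements (i) and (ii) follow from the inequalities and Serre duality, because a nonzero morphism between semistable objects cannot decrease the phase.

In (iii), the nonzero cohomology sheaves of $G$ are Ulrich by Lemma \ref{ulrich}, so they have slope $\frac32H^2$. If $t<\frac12$, then $G\in\cA_{\beta_t}$ and $\beta_t\cdot H<\frac32H^2$, so $\mathcal H^{-1}(G)=0$. If $t\geq\frac12$, then $G[1]\in\cA_{\beta_t}$ and $\beta_t\cdot H\geq\frac32H^2$, so $\mathcal H^1(G)=0$.
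\end{proof}

\begin{prop}\label{along}
A stable Ulrich bundle $E$ is a stable object of $\cP_t$ for every $t\in[0,1]$.
\end{prop}

\begin{proof}
The set of $t$ for which this holds is open. It contains $\frac12$, because $E$ is a slope-stable bundle of slope $\beta_{1/2}\cdot H$. Let $t$ lie in its closure, so that $E\in\cP_t$. Suppose there is an exact sequence
\begin{equation}\label{destab}
0\to G\to E\to G'\to0
\end{equation}
in $\cP_t$ with $G,G'\neq0$. If $t=0$ we choose it with $G$ stable, and if $t=1$ we choose it with $G'$ stable.

We claim that $\RHom(A,G)$ is concentrated in degree 1. For $t>0$ this follows from Lemma \ref{degrees}(i), since $\Hom(A,G)\cong\Ext^{-1}(A,G')=0$. For $t=0$, the objects $A$ and $G$ are stable of the same phase, and they are not isomorphic because $\Hom(A,E)=0$.

Similarly, $\RHom(B,G')$ is concentrated in degree 1. For $t<1$ this follows from Lemma \ref{degrees}(ii), since $\Ext^2(B,G')\cong\Ext^3(B,G)=0$. For $t=1$, the objects $B$ and $G'$ are stable of the same phase, and they are not isomorphic because $\Hom(E,B)=\Ext^2(B,E)^*=0$.

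It follows that $x(G)\leq0$ and $y(G)=-y(G')\geq0$. But $v(G)\in\Gamma_t$ is admissible, so $x(G)=y(G)=0$. Hence $\RHom(A,G)$ and $\RHom(B,G')$ vanish, and by \eqref{destab} so do $\RHom(A,G')$ and $\RHom(B,G)$. By Lemma \ref{degrees}(iii), \eqref{destab} is an exact sequence of Ulrich bundles. This contradicts the stability of $E$. So our set is also closed.
\end{proof}

By Lemma \ref{ulrich}(ii), it follows that every Ulrich bundle lies in $\cP_t$, and that it is stable there if and only if it is stable as a sheaf.

\begin{prop}\label{family}
Let $v$ be 2-connected at $t$. Let $\cE$ be a family of objects of class $v$ over a smooth irreducible affine variety $T$. Assume that the very general member lies in $\cP_t$, and that $\tau(\cE)$ has generic rank at least $v^2+2$. Then the general member is a stable object of $\cP_t$.
\end{prop}

\begin{proof}
We first observe that all nonzero objects of $\cP_t$ occur in countably many families $\cF^\nu$ over affine varieties $S_\nu$, each of which is an iterated extension of families of stable objects of $\cP_t$. For stable objects this follows from Theorem \ref{moduli}(i), and we proceed by induction on the length. Given families $\cF$ over $S$ and $\cG$ over $S'$, stratify $S\times S'$ by affine varieties over which the relative Ext sheaves of $(\cG,\cF)$ are free and commute with base change. Over each stratum, the total space of the relative $\Ext^1$ carries a universal extension. This proves the observation.

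Since $\CC$ is uncountable, one of the algebraic spaces $T\times_{\mathfrak M}S_\nu$ has a component dominating $T$. So there is a dominant morphism $T'\to T$ from a smooth irreducible affine variety such that $\cE_{T'}$ is an iterated extension of families $\cG_1,\dots,\cG_n$ of stable objects of $\cP_t$. Let $v_1,\dots,v_n$ be their classes.

By Section \ref{symp} we have $\tau(\cE_{T'})=\sum_j\tau(\cG_j)$. By generic smoothness, the left side has generic rank at least $v^2+2$. At each point the form $\tau(\cG_j)$ is pulled back from a vector space of dimension $v_j^2+2$. Therefore
\[
v^2+2\leq\sum_j(v_j^2+2),
\]
and Lemma \ref{ineq} forces $n=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We prove the two implications separately.

\begin{prop}\label{nec}
The Mukai vector $v$ of a stable Ulrich bundle $E$ is 2-connected.
\end{prop}

\begin{proof}
Clearly $v$ is positive. Fix $t$; we verify the condition of Lemma \ref{obstr}(ii). By Proposition \ref{along}, $E$ is a simple object of $\cP_t$. If $G\in\cP_t$ has $m(v(G))<m(v)$, then $E$ is neither a subobject nor a quotient of $G$. So $\Hom(E,G)=\Hom(G,E)=0$, and $\RHom(G,E)$ is concentrated in degree 1, where it has dimension $\pr{v(G)}{v}$. Every $t$-positive class is represented in $\cP_t$, so this excludes (I).

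Suppose $u$ satisfies (II); we may assume that $u$ is primitive. Choose a chamber for $u$ whose closure contains $\sigma_t$, and let $Y$ be the moduli space of Theorem \ref{moduli}(iv). It parametrizes objects $W_z\in\cP_t$ of class $u$. The image $F\in D^b(Y,\alpha)$ of $E$ under the equivalence has derived fibers $\RHom(W_z,E)$. Hence $F[1]$ is a locally free twisted sheaf of rank $\pr{u}{v}\leq1$. As $F\neq0$, the rank is 1, and $\Ext^1(E,E)\cong H^1(\cO_Y)=0$. This contradicts $v^2\geq0$.
\end{proof}

\begin{prop}\label{suf}
Every 2-connected class $v$ is the Mukai vector of a stable Ulrich bundle.
\end{prop}

\begin{proof}
If $v^2\leq0$ then $v$ is primitive, since a nonprimitive isotropic class is not 2-connected. So by Theorem \ref{moduli} there are stable objects of class $v$ in a chamber whose closure contains $\sigma_0$. A smooth chart of their moduli stack gives a family $\cE$ over a smooth irreducible affine variety $T$ with surjective Kodaira--Spencer maps. Thus $\tau(\cE)$ has rank $v^2+2$. After an even shift, all members lie in $\cP_0$.

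Let $J$ be the set of $t\in[0,1]$ for which the open subset
\[
U_t=\{z\in T:\cE_z\text{ is a stable object of }\cP_t\}
\]
is nonempty. The set $J$ is open, and it contains $0$ by Proposition \ref{family}. If $t$ is the limit of a sequence $t_n\in J$, then $\cE_z\in\cP_t$ for all $z\in\bigcap_nU_{t_n}$. So Proposition \ref{family} applies again and gives $t\in J$. Hence $J=[0,1]$.

Choose $z\in U_0\cap U_1$ and put $E=\cE_z$. Then $A$ and $E$ are nonisomorphic stable objects of $\cP_0$ with $\chi(A,E)=0$, so $\RHom(A,E)=0$. The same argument in $\cP_1$ gives $\RHom(B,E)=0$. By Lemma \ref{degrees}(iii), $E$ is an Ulrich bundle. It is stable because it is stable in $\cP_0$.
\end{proof}

The stable Ulrich bundles of class $v$ form an open subset of the moduli space of stable sheaves, which is smooth of dimension $v^2+2$ \cite{Muk}. By Proposition \ref{along} they are all $\sigma$-stable for $\sigma$ in a chamber whose closure contains $\sigma_0$. So they also form an open subset of the irreducible variety $M_\sigma(v)$. The next result completes the proof of Theorem \ref{main}. Its weaker hypothesis will be needed below.

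\begin{prop}\label{dense}
If $v$ is 2-connected at some $t$, then every Ulrich bundle of class $v$ is a specialization of stable Ulrich bundles.
\end{prop}

\begin{proof}
Ulrich bundles of class $v$ together with a basis of their global sections are parametrized by an open subscheme $R$ of a Quot scheme. The scheme $R$ is smooth over the stack of vector bundles. Let $T$ be a smooth irreducible affine open subset of $R_{\rm red}$. Let $z\in T$ correspond to a bundle $E$, and put $c=\dim\Hom(E,E)$.

The obstructions to deforming $E$ lie in the trace-free part of $\Ext^2(E,E)$ \cite[Section 4.5]{HL}, which has dimension $c-1$. So $T_zT$ has codimension at most $c-1$ in $T_zR$, and the latter surjects onto $\Ext^1(E,E)$. Since $\dim\Ext^1(E,E)=v^2+2c$, the form $\tau$ on $T_zT$ has rank at least
\[
v^2+2c-2(c-1)=v^2+2 .
\]
By Proposition \ref{family}, the general bundle parametrized by $T$ is stable.
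\end{proof}

\subsection{Proof of Theorem \ref{all}}

If $v-s$ is an Ulrich class and $s$ is rigid, then $v$ is an Ulrich class by Theorem \ref{main}. Conversely, let $E$ be an Ulrich bundle of class $v$, with stable factors $E_j$ of classes $v_j$. Nonisomorphic stable Ulrich bundles pair nonnegatively. So $\pr{s}{v}<0$ implies that some $v_j$ equals $s$, and the sum of the remaining factors has class $v-s$. This proves (i).

\smallskip
\emph{Necessity in} (ii). Keep $E$ and the $E_j$ as above. Let $u$ be a positive class. By Lemma \ref{reduce} we may assume it is $t$-positive, so that it is a sum of classes of stable objects $G\in\cP_t$. If $G$ is isomorphic to some $E_j$ with $v_j^2=-2$, then $v(G)$ is rigid, and $\pr{v(G)}{v}\geq0$ by hypothesis. Otherwise $\pr{v(G)}{v_j}\geq0$ for all $j$, by Proposition \ref{along}. Hence $v$ is nef.

Suppose that $v$ is exceptional, with $w$ as in the definition. We may assume that $w$ lies in some $\Gamma_t$. The class $v-w$ is positive by ($*$), and $\pr{w}{v-w}=1$. So $v$ is not the class of a stable Ulrich bundle. By Proposition \ref{dense}, $v$ fails to be 2-connected at every parameter, and in particular at an irrational one. Since $v$ is nef and $v^2>0$, Lemmas \ref{obstr}(ii) and \ref{hodge} yield a positive class $u\in\Lambda$ with $u^2=0$ and $\pr{u}{v}=1$. As $u$ and $w$ are not proportional, $\pr{u}{w}\geq1$. Lemma \ref{hodge} now gives
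\[
2=\pr{u+w}{v}\geq\sqrt{2\pr{u}{w}\,v^2}\geq2 .
\]
So $u+w$ is proportional to $v$, which contradicts $w\notin\Lambda$.

\smallskip
\emph{Sufficiency in} (ii). Let $v$ be nef and not exceptional. The cone $\{u\in\Lambda_\RR:u^2\geq0,\ h(u)\geq0\}$ is self-dual, so $v^2\geq0$.

Suppose $v^2=0$. We may assume that $v$ is primitive, and we claim that it is then 2-connected. Nefness excludes (I). Let $u$ be as in Lemma \ref{obstr}(iii) and satisfy (II). If $\pr{u}{v}=1$, then $v-u$ satisfies (I). If $\pr{u}{v}=0$, then $u$ is proportional to $v$ by Lemma \ref{hodge}, contrary to primitivity. This proves the claim.

Now let $v^2=2n>0$, and assume that $v$ is not 2-connected. Then there is a positive class $w$ with $w^2=0$ and $\pr{w}{v}=1$. Choose one with $h(w)$ minimal. As $v$ is not exceptional, $w\in\Lambda$.

We claim that $w$ is nef. Otherwise $\pr{u}{w}=-c<0$ for a positive class $u$, and $u^2=-2$ by Lemma \ref{hodge}. The class $w'=w-cu$ is admissible and isotropic, and $\pr{w'}{w}=c^2$. So it is positive by ($*$). Moreover $0<\pr{w'}{v}\leq1$ and $h(w')<h(w)$, which contradicts the choice of $w$. Thus $w$ is nef, and it is an Ulrich class by the previous case.

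Put $s=v-(n+1)w$. Then $s^2=-2$ and $\pr{s}{w}=1$. By Lemma \ref{reduce}(ii) one of $\pm s$ is positive, and it is $s$ because $w$ is nef. Suppose $s=u+u'$ with $u,u'$ positive. We may assume that $\pr{u}{w}=0$, so that $\pr{u}{s}=\pr{u}{v}\geq0$. The inequality $u'^2\geq-2$ reads $u^2\geq2\pr{u}{s}$. In particular $u^2\geq0$, so by Lemma \ref{hodge} $\bar u$ is a positive multiple of $w$. But then $u^2\leq\bar u^2=0<\pr{u}{s}$, a contradiction. So $s$ is rigid, and $v=s+(n+1)w$ is an Ulrich class. \hfill\qedsymbol

\subsection{Proof of Corollary \ref{range}}\label{quartic}

We first list, for $g=3$, the positive classes $u\in\bigcup_t\Gamma_t$ with $u^2=-2$ and $\bar u^2<0$. By \eqref{decomp} we have $\bar u^2=(q(u)-12)/6$. By \eqref{sector}, the possibilities for $(x,y)$ up to sign and order are as follows.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
(x,y)&(0,0)&(1,1)&(1,2)&(2,2)&(2,3)\\ \hline
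q&0&2&3&8&11\\
\text{lower bound for }h&6&4&3&2&1
\end{array}
\end{equation}
The last row comes from $h=6\rk(u)-x-y>0$, once we exclude the case $x=y=-1$, $\rk(u)=0$. In that case $c_1(u)\cdot H=x-y=0$ and $c_1(u)^2=-2$, which is impossible. In every column $h^2+q\geq12$. So for $g=3$ all positive classes of square $-2$ satisfy
\begin{equation}\label{six}
-\bar u^2\leq h(u)^2/6 .
\end{equation}

Now let $g$ be arbitrary, and put $\delta=D-\frac{3r}2H$ and $v=\frac r2e+\delta\in\Lambda$. Write $|\cdot|$ for the Euclidean norm on $H^\perp$. The hypothesis is $|\delta|\leq r/3$ in (i), and $|\delta|\leq r$ in (ii). For any class $u$, \eqref{decomp} gives
\begin{equation}\label{pair}
\pr{u}{v}=\tfrac12r\,h(u)+\mu(u)\cdot\delta,\qquad|\mu(u)|^2=\frac{h(u)^2}{2g+6}-\bar u^2 .
\end{equation}

Let $u$ be positive with $u^2=-2$. Then $|\mu(u)|^2\leq h(u)^2/10+2$, so $|\mu(u)|\leq\frac32h(u)$. For $g=3$, \eqref{six} improves this to $|\mu(u)|\leq\frac12h(u)$. Under either hypothesis $\pr{u}{v}\geq0$, so (I) is excluded.

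Next let $u$ be positive with $u^2=0$. We have $v^2=\frac12(g+3)r^2-|\delta|^2\geq2(g+1)$. So if $u\notin\Lambda$, then $\pr{u}{v}>1$ by \eqref{exc}. If $u\in\Lambda$, then $h(u)\geq g+3\geq5$ and $|\mu(u)|\leq h(u)/3$, so $\pr{u}{v}\geq r\,h(u)/6>1$. Thus (II) is excluded, and Theorem \ref{main} applies.

For odd $r$, the classes $D$ of degree $3(g-1)r$ are exactly the classes $M+\frac{3r-1}2H$ with $M\cdot H=g-1$. Here $\delta=M-\frac12H$ does not depend on $r$. This gives the second statement of (i).

Finally, let $X$ be a smooth quartic containing a line $L$. For $j\geq1$ put $r=6j-2$ and $D=(8j-3)H+4jL$. Then $D\cdot H=6r$, and $D^2/r^2=9-36j^2/r^2$ tends to $8$. But $D\cdot L=-3$, so $D$ is not the first Chern class of a globally generated bundle. \hfill\qedsymbol

\begin{rem}
Exceptional nef classes do occur. Let $X$ be a smooth quartic whose Picard group is generated by $H$ and an elliptic quintic $F$ (see \cite{Mor}), and let $v=(3,2H+2F,9)$. Then $v^2=2$, and $w=\frac12(v+b)$ shows that $v$ is exceptional. A class $u$ as in \eqref{table} has $\mu(u)=l(F-\frac54H)$ with $l\in\ZZ$, so it would give a solution of $75l^2-h^2=24-2q$. There is none, as one sees modulo 9 for $q=0$ and modulo 25 in the other cases. So $v$ is nef by Lemma \ref{hodge}. By Theorem \ref{all}, $2v$ is an Ulrich class and $v$ is not.
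\end{rem}

\section{Irreducible Representations of the Clifford Algebra}

\subsection{Proof of Theorem \ref{cliff}}

The surface $X_f$ is a double cover $\rho:X_f\to S$ of the del Pezzo surface $S=\{z^2=f\}$ of degree 2, and $H=\rho^*(-K_S)$. The pullback $C$ of a $(-1)$-curve satisfies $C\cdot H=2$ and $C^2=-2$. Take $D=\frac{3r}2H$ for even $r$, and $D=\frac{3r-1}2H+C$ for odd $r$. Then $D\cdot H=6r$, and $D^2$ equals $9r^2$ or $9r^2-3$ respectively. For $r\geq2$ this is at least $8r^2$. So Corollary \ref{range}(ii), Theorem \ref{main} and Proposition \ref{vdb} give a family of irreducible representations of the stated dimension $D^2-6r^2+2$.

Any class $D$ of degree $6r$ has $D^2\leq9r^2$ by the Hodge index theorem. If $r$ is odd and $D^2=9r^2-1$, then $D-\frac{3r-1}2H$ is an isotropic class of degree 2. A smooth quartic has no such class \cite{SD}. Since $D^2$ is even, there is no larger family. \hfill\qedsymbol

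\subsection{The case of a very general form}

For very general $f$ we have $\Pic(X_f)=\rho^*\Pic(S)$; see \cite[Proposition 1.4]{Art} and \cite[Section 4]{CKM}. The lattice $\Pic(S)$ is unimodular, and $K_S^\perp$ is the root lattice $E_7$ with the sign of its form reversed. We write $(\ ,\ )$ for the positive definite form on $E_7$ and on its dual $E_7^*$.

The map $M\mapsto(\frac12M\cdot H,\mu(M))$ thus identifies $\Pic(X_f)$ with the group of pairs $(d,\mu)\in\ZZ\times E_7^*$ such that $\mu\in E_7$ exactly when $d$ is even. The intersection form on $H^\perp$ is $-2(\ ,\ )$. For such a pair we have
\begin{equation}\label{parity}
2(\mu,\mu)\equiv3d^2\pmod4 .
\end{equation}

\begin{thm}\label{E7}
Let $f$ be a very general ternary quartic form, and let $r\geq1$. The irreducible components of the moduli space of irreducible $4r$-dimensional representations of $C_f$ correspond bijectively to the vectors $\delta\in E_7^*$ with the following properties.
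\begin{itemize}
\item[(a)] $\delta\in E_7$ if and only if $r$ is even.
\item[(b)] $2(\delta,\delta)\leq3r^2$. If equality holds, then $(r,\delta)$ is primitive in the lattice of pairs satisfying {\rm(a)}.
\item[(c)] $(\delta,\mu)\leq jr$ for all integers $0<j<3r/2$ and all $\mu\in E_7^*$ with $6(\mu,\mu)=4j^2+5$.
\end{itemize}
The components are smooth and disjoint, and the one indexed by $\delta$ has dimension $3r^2+2-2(\delta,\delta)$.
\end{thm}

\begin{proof}
The classes $v\in\Lambda$ of rank $r$ correspond to the vectors $\delta=\mu(v)$ satisfying (a). By \eqref{parity}, $v^2=3r^2-2(\delta,\delta)$ is divisible by 4. So the pairing on $\Lambda$ takes even values, and $v$ is positive if and only if $v^2\geq0$. Assume this. We apply Lemma \ref{obstr}(iii).

A class $u$ satisfying (I) has $\bar u^2<0$ by Lemma \ref{hodge}, so it appears in \eqref{table}. Let $n=\rk(u)$ and $\mu=\mu(u)$. The number $x-y=c_1(u)\cdot H-6n$ is even. Hence $x=y$, $|x|\leq2$ and $c_1(u)\cdot H=6n$. Now \eqref{pair} gives $2(\mu,\mu)=3n^2-2nx+2$, so $nx$ is odd by \eqref{parity}. Thus $x=\pm1$, and $j=(3n-x)/2$ is an integer. We obtain
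\[
h(u)=4j,\qquad6(\mu,\mu)=4j^2+5,\qquad\pr{u}{v}=2\bigl(jr-(\delta,\mu)\bigr).
\]
Conversely, let $j>0$ and $\mu\in E_7^*$ satisfy $6(\mu,\mu)=4j^2+5$. Then $\mu\notin E_7$ and $3\nmid j$, so $2j=3n-x$ with $n$ odd and $x=\pm1$. The class $u$ of rank $n$ with $c_1(u)=(3n,\mu)$ and $x(u)=x$ is then positive of square $-2$, and it lies in $\Gamma_{1/2}$. Since $h(v)=6r$, condition (c) says exactly that (I) does not occur.

Assume (c), and let $u$ satisfy (II). If $v^2>0$, then $v^2\geq4$ and $\pr{u}{v}=1$. This is impossible for $u\notin\Lambda$ by \eqref{exc}, and for $u\in\Lambda$ by parity. So $v^2=0$. Then $\pr{u}{v}\neq1$, as otherwise $v-u$ would satisfy (I). By Lemma \ref{hodge}, $u$ is proportional to $v$, and such a class exists exactly when $v$ is not primitive.

Thus (b) and (c) together are equivalent to the 2-connectedness of $v$. We conclude by Theorem \ref{main} and Proposition \ref{vdb}.
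\end{proof}

\begin{cor}
For very general $f$, the algebra $C_f$ has no representation of dimension $4$. Its irreducible representations of dimension $8$ form exactly $2899$ families: one of dimension $14$, $126$ of dimension $10$, $756$ of dimension $6$, and $2016$ of dimension $2$.
\end{cor}

\begin{proof}
The coset $E_7^*\setminus E_7$ has 56 vectors of minimal norm $\frac32$, and $E_7$ has $1$, $126$, $756$ and $2072$ vectors of norm $0$, $2$, $4$ and $6$ \cite[Chapter 4]{CS}. For $r=1$, conditions (a) and (b) force $(\delta,\delta)=\frac32$, and (c) fails for $j=1$ and $\mu=\delta$.

For $r=2$ we have $\delta\in E_7$ and $(\delta,\delta)\leq6$. Condition (c) asks that the integer $(\delta,\mu)$ be at most $2$ when $(\mu,\mu)=\frac32$, and at most $4$ when $(\mu,\mu)=\frac72$. By the Cauchy--Schwarz inequality the second requirement always holds, and the first fails only for the 56 vectors $\delta=2\mu$. These are also the only vectors excluded by the primitivity condition in (b).
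\end{proof}

\end{document}
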